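\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{I\!\!I}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{{\bar z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title[Saddle isometric immersions]{The Isometric Embedding of the Hyperbolic Plane\\ as a Saddle Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface in a Euclidean space is saddle if no hyperplane cuts a cap from it. Every negatively curved surface in $\R^3$ is saddle, and a problem going back to Shefel' asks which negatively curved metrics are realized by saddle surfaces of higher codimension. Perelman constructed a complete saddle surface in $\R^4$ with curvature bounded away from zero, but his construction does not prescribe the metric.

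We prove that the hyperbolic plane has a real analytic isometric embedding as a saddle surface in some $\R^N$. Thus Hilbert's theorem does not extend to saddle surfaces. More generally, every complete simply connected surface whose negative curvature varies slowly enough has a smooth saddle isometric immersion in a Euclidean space of fixed dimension. The mean curvature can be made arbitrarily small relative to $|K|^{1/2}$.

The immersions are weighted harmonic maps. Their Gauss curvature is the weight times a nonlocal factor, which is as regular as the weight and is an even function of its logarithm. These two facts reduce the curvature equation to a contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns isometric immersions of complete negatively curved surfaces as saddle surfaces. Let $f$ be a $C^2$ immersion of a surface in $\R^N$, with vector-valued second fundamental form $\II$. It is called \emph{saddle} if
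\begin{equation}\label{saddle}
\det(\II\cdot\mathbf n)\le0\quad\text{for every normal vector }\mathbf n .
\end{equation}
Equivalently, no hyperplane cuts a cap from the surface. By the Gauss equation, a saddle surface has curvature $K\le0$. In $\R^3$ the converse holds, but in higher codimension it does not. There the saddle surfaces are those whose curvature stays nonpositive under all affine transformations, and for this reason Shefel' \cite{Sh} regarded them as the natural realizations of nonpositively curved metrics. The surveys \cite{BS,Ro2} describe this theory.

In $\R^3$, completeness is a strong obstruction. Hilbert \cite{Hi} proved that the hyperbolic plane has no smooth isometric immersion. Efimov \cite{Ef1,Ef2} proved the same for complete surfaces with $K\le-1$, and for complete negatively curved surfaces on which $K$ and $\nabla|K|^{-1/2}$ are bounded. Existence is known when the curvature decays fast enough; see Hong \cite{Ho} and the book \cite{HH}.

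In higher codimension the hyperbolic plane can be realized if \eqref{saddle} is dropped. Blanu\v sa \cite{Bl} embedded it in $\R^6$, and Rozendorn \cite{Ro1} immersed it in $\R^5$. An immersion in $\R^4$ follows from the recent theorem \cite{OA} on closed surfaces, and Guimar\~aes \cite{Gu} found a proper analytic embedding in $\R^4$. These works do not address \eqref{saddle}. They pass through closed surfaces or use oscillations of diminishing amplitude, and both devices are at odds with the convex hull property of saddle surfaces. At the other extreme, minimal surfaces are saddle, but no minimal surface in any $\R^N$ has constant negative curvature, even locally (see Bryant \cite{Br}, and Calabi \cite{Ca} for holomorphic curves).

The closest earlier result is due to Perelman, who showed that Efimov's first theorem fails for saddle surfaces in codimension two.

\smallskip
\noindent{\bf Theorem A \cite{Pe}.} {\it There is a complete smooth saddle surface in $\R^4$ whose Gauss curvature is bounded above by a negative constant.}
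\smallskip

Theorem A produces one particular metric, whose curvature is not prescribed. It leaves open the basic case of the realization problem: {\it is the hyperbolic plane isometric to a smooth saddle surface in some Euclidean space?} We know of no earlier answer in any finite codimension.

\subsection{The main results}
We answer this question affirmatively. Let $H=\frac12\operatorname{tr}\II$ denote the mean curvature vector.

\begin{theorem}\label{thm1}
For every $\delta>0$ there is an integer $N$ such that the hyperbolic plane admits a real analytic saddle isometric embedding in $\R^N$ with $|H|\le\delta$.
\end{theorem}

The method also applies to metrics of variable curvature.

\begin{theorem}\label{thm2}
For every $\delta>0$ there are an integer $N$ and a constant $\eps>0$ with the following property. Let $(\M,g)$ be a smooth complete simply connected surface with Gauss curvature $K=-k^2$, $k>0$, and assume that
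\begin{equation}\label{slow}
|\nabla k^{-1}|\le\eps,\qquad |\Delta_g\log k|\le\eps k^2 .
\end{equation}
Then $(\M,g)$ admits a smooth saddle isometric immersion in $\R^N$ with $|H|\le\delta k$.
\end{theorem}

We add some comments on these statements.

First, \eqref{slow} is invariant under scaling and requires neither an upper bound nor a positive lower bound for $k$. For example, it holds for the rotationally symmetric planes with $K=-A^2(1+\rho^2)^\beta$, where $\rho$ is the distance from the pole, $\beta\ge-1$, and $A$ is large. If $K$ is bounded, the first inequality in \eqref{slow} places the metric in Efimov's class. Hence his second theorem also fails for saddle surfaces in higher codimension.

Second, the Gauss equation gives $|\II|^2=4|H|^2+2k^2$. So the embedding in Theorem \ref{thm1} has bounded second fundamental form. By \cite{Br}, one cannot take $\delta=0$.

Lastly, the dimension $N$ depends only on $\delta$, but we do not compute it. We do not decide whether $N=4$ is possible, or whether a restriction such as \eqref{slow} is necessary.

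\subsection{Strategy and novelties of the proof}
In high codimension \eqref{saddle} is not an open condition, and the corrections of Nash's method do not preserve it. We build it into the unknowns instead. A map $f$ from the upper half-plane to $\R^N$ that solves
\begin{equation}\label{wh}
\dv(e^{2p}\nabla f)=0
\end{equation}
for a real function $p$ is saddle wherever it is an immersion. We try to choose $p$ so that $f$ has a given curvature.

The function $\psi=e^pf_z$ solves the system $\psi_\bz=-p_z\bar\psi$ of generalized analytic functions (Vekua \cite{Ve}). In terms of $\Theta=\psi\wedge\bar\psi$ and $\Omega=\psi_z\wedge\Theta$, the curvature is
\[
K=-e^{2p}\,|\Omega|^2/|\Theta|^4 .
\]
The proof rests on two properties of this formula. (i) Although $\Omega$ contains a derivative of $\psi$, it satisfies a $\bar\partial$-equation in which $p$ does not occur. It is therefore as regular as $\psi$, and no derivative is lost. (ii) Multiplication of $\psi$ by $i$ changes $p$ into $-p$. If we perturb a holomorphic curve, this makes $|\Omega|^2/|\Theta|^4$ an even function of $p$, so its first variation vanishes.

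All constants are independent of $N$. It is thus enough to start from a holomorphic curve whose metric is close to the hyperbolic one, and such curves exist for large $N$. Ours is a finite-dimensional version of Calabi's holomorphic isometric embedding of the disc in $\ell^2$ \cite{Ca}. Its components are lacunary series, in the spirit of Ramey and Ullrich \cite{RU}.

This prescribes the curvature, which suffices to immerse the hyperbolic plane. To prescribe a general metric we also correct the conformal structure by a quasiconformal map. Injectivity in Theorem \ref{thm1} comes from two additional coordinates and a theorem of Alessandrini and Nesi \cite{AN}.

\subsection{Organization of the paper}
Section \ref{s2} introduces the function spaces, the first order system and the holomorphic curve. Section \ref{s3} solves the curvature equation, and Section \ref{s4} studies the metric and the regularity of the solutions. Section \ref{s5} contains the changes of coordinates needed for Theorem \ref{thm2}. Both theorems are proved in Section \ref{s6}.

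\section{Preliminaries}\label{s2}

Let $\Hh=\{z=x+iy:y>0\}$, with the hyperbolic metric $g_0=y^{-2}|dz|^2$. For $a,b\in\C^N$ we write $a\cdot b=\sum a_jb_j$ and $|a|^2=a\cdot\bar a$. Both are extended to exterior powers by Gram determinants, so that $|a\wedge b|\le|a||b|$ and $|a\wedge b\wedge c|\le|a||b||c|$. Throughout, $C$ denotes an absolute constant. In particular, \emph{it does not depend on the dimension of the target}.

\subsection{Function spaces}
For $z=x+iy\in\Hh$ let $a_z(\zeta)=x+y\zeta$. This is an isometry of $g_0$ taking $i$ to $z$. Put $D=\{|\zeta-i|\le1/2\}$ and $D'=\{|\zeta-i|\le3/4\}$. For $j\in\{0,1\}$ and $m\in\mathbb Z$, let $X^j_m$ be the Banach space of functions on $\Hh$, with values in a given finite-dimensional Hermitian space, for which
\[
\|u\|_{j,m}=\sup_{z\in\Hh}\,y^m\|u\circ a_z\|_{C^{j,1/2}(D)}<\infty .
\]
Replacing $D$ by $D'$ gives an equivalent norm. Products are bounded from $X^j_m\times X^j_{m'}$ to $X^j_{m+m'}$, first derivatives are bounded from $X^1_m$ to $X^0_{m+1}$, and $y^m\in X^1_{-m}$. In particular, the scalar functions in $X^1_0$ form a Banach algebra. Only finitely many values of $m$ will occur.

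\begin{lemma}\label{dbar}
{\rm(i)} If $u$ is continuous, $y^m|u|$ is bounded, and $u_\bz\in X^0_{m+1}$ in the sense of distributions, then
\[
\|u\|_{1,m}\le C\big(\sup y^m|u|+\|u_\bz\|_{0,m+1}\big).
\]
{\rm(ii)} The complex linear operator
\[
Th(z)=\frac1\pi\int_\Hh\Big(\frac{\zeta-\bar\zeta}{z-\bar\zeta}\Big)^2\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),
\]
where $dA$ is Lebesgue measure, satisfies $(Th)_\bz=h$ and $\|Th\|_{1,1}\le C\|h\|_{0,2}$.
\end{lemma}

\begin{proof}
For (i), apply the interior Schauder estimate for $\bar\partial$ on $D\subset D'$ to the scalar function $(u\circ a_z)\cdot\bar e$. Then take the supremum over unit vectors $e$.

For (ii), the squared factor is holomorphic in $z\in\Hh$ and equals $1$ at $z=\zeta$. Hence $(Th)_\bz=h$, as for the Cauchy transform. Moreover
\[
|Th(z)|\le\frac4\pi\|h\|_{0,2}\int_\Hh\frac{dA(\zeta)}{|z-\zeta||z-\bar\zeta|^2}=\frac Cy\|h\|_{0,2},
\]
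since the integral converges and is homogeneous of degree $-1$. Now use (i).
\end{proof}

\subsection{An equivalent system}
For a map $\psi\in C^{1,1/2}_{\rm loc}(\Hh;\C^N)$ set
\[
\Theta=\psi\wedge\bar\psi,\qquad\Omega=\psi_z\wedge\psi\wedge\bar\psi,\qquad
\LL[\psi]=\log\frac{|\Omega|^2}{|\Theta|^4},
\]
the last when $\Omega\ne0$. We consider the system
\begin{equation}\label{vek}
\psi_\bz=-q\,\bar\psi ,
\end{equation}
where $q$ is a continuous scalar function.

\begin{lemma}\label{geom}
Let $p\in C^{1,1/2}_{\rm loc}(\Hh)$ be real. A map $f\in C^{2,1/2}_{\rm loc}(\Hh;\R^N)$ solves \eqref{wh} if and only if $\psi=e^pf_z$ solves \eqref{vek} with $q=p_z$. Every solution $\psi$ with this $q$ arises in this way. If $\Omega\neq0$ everywhere, then $f$ is a saddle immersion, and its metric and Gauss curvature are
\begin{align}
g_f&=2e^{-2p}\big(|\psi|^2|dz|^2+\re(\psi\cdot\psi\,dz^2)\big),\label{metric}\\
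K_f&=-\exp\big(2p+\LL[\psi]\big).\label{curv}
\end{align}
Here $K_f$ is defined by the Gauss equation.
\end{lemma}

\begin{proof}
Put $\varphi=e^{-p}\psi$. Then \eqref{vek} with $q=p_z$ reads
\[
\varphi_\bz=-p_\bz\varphi-p_z\bar\varphi .
\]
For $\varphi=f_z$ this is \eqref{wh}. Conversely, the right side is real. So the form $\varphi\,dz+\bar\varphi\,d\bar z$ is closed, and its primitive $f$ satisfies $f_z=\varphi$.

Formula \eqref{metric} is immediate. Also $f_x\wedge f_y=-2i\varphi\wedge\bar\varphi$, so $f$ is an immersion and $\det g_f=4|\varphi\wedge\bar\varphi|^2$. By \eqref{wh}, $f_{xx}+f_{yy}$ is tangent to $f$, that is,
\begin{equation}\label{trace}
\II_{xx}+\II_{yy}=0 .
\end{equation}
This implies \eqref{saddle}. The normal part of $\varphi_z$ is $\varphi_z^\perp=\frac12(\II_{xx}-i\II_{xy})$, and hence
\[
K_f\det g_f=-|\II_{xx}|^2-|\II_{xy}|^2=-4|\varphi_z^\perp|^2
=-4\,\frac{|\varphi_z\wedge\varphi\wedge\bar\varphi|^2}{|\varphi\wedge\bar\varphi|^2}.
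\]
Since $\varphi_z\wedge\varphi\wedge\bar\varphi=e^{-3p}\Omega$ and $\varphi\wedge\bar\varphi=e^{-2p}\Theta$, we obtain \eqref{curv}.
\end{proof}

The next identity is the source of the gain in regularity.

\begin{lemma}\label{omega}
If $\psi\in C^1$ solves \eqref{vek}, then, in the sense of distributions,
\begin{equation}\label{om}
\Omega_\bz=\psi_z\wedge\psi\wedge\overline{\psi_z}.
\end{equation}
\end{lemma}

\begin{proof}
For any $C^1$ maps $\psi$ and $\Theta$, mollification gives
\[
(\psi_z\wedge\Theta)_\bz-(\psi_\bz\wedge\Theta)_z=\psi_z\wedge\Theta_\bz-\psi_\bz\wedge\Theta_z .
\]
By \eqref{vek} we have $\Theta_z=\psi_z\wedge\bar\psi$ and $\Theta_\bz=\psi\wedge\overline{\psi_z}$. As $\psi_\bz$ is a multiple of $\bar\psi$, both $\psi_\bz\wedge\Theta$ and $\psi_\bz\wedge\Theta_z$ vanish.
\end{proof}

\subsection{A special solution}
Fix an integer $n\ge1$. Put $h=n^{-1/2}$ and $\lambda_l=e^{lh}$ for $l\in\mathbb Z$. Define a holomorphic map $G:\Hh\to\C^n$ by
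\[
G_j(z)=\sqrt h\sum_{l\equiv j\ ({\rm mod}\ n)}\lambda_le^{i\lambda_lz},\qquad j=1,\dots,n .
\]
The series converge locally uniformly. The map
\[
\psi^0=(G,-iG):\Hh\to\C^n\oplus\C^n
\]
solves \eqref{vek} with $q=0$. Denote its forms by $\Theta^0$ and $\Omega^0$. If $J$ is the \emph{real} orthogonal transformation $J(a,b)=(-b,a)$, then
\begin{equation}\label{iso}
J\psi^0=i\psi^0,\qquad \psi^0\cdot\psi^0=\psi^0\cdot\psi^0_z=\psi^0_z\cdot\psi^0_z=0,\qquad\Omega^0\cdot\Omega^0=0 .
\end{equation}
The last identity holds because the bilinear Gram matrix of $\psi^0_z,\psi^0,\overline{\psi^0}$ has a zero $2\times2$ block.

\begin{lemma}\label{base}
We have $\|\psi^0\|_{1,1}\le C$ and
\[
\big\|2y^2|\psi^0|^2-1\big\|_{1,0}+\big\|4y^4|\Theta^0|^2-1\big\|_{1,0}+\big\|16y^8|\Omega^0|^2-1\big\|_{1,0}\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix $z=x+iy$ and put $\mu_l=y\lambda_l$. For $\zeta,\omega\in D'$,
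\[
y^2\,G(a_z\zeta)\cdot\overline{G(a_z\omega)}
=h\sum_{l\equiv l'\ ({\rm mod}\ n)}\mu_l\mu_{l'}\,e^{i(\lambda_l-\lambda_{l'})x}\,e^{i\mu_l\zeta-i\mu_{l'}\bar\omega}.
\]
The terms with $l=l'$ form a Riemann sum, with step $h$, for
\[
\int_\R F(t)\,dt=-\frac1{(\zeta-\bar\omega)^2},\qquad F(t)=e^{2t}\exp\big(ie^t(\zeta-\bar\omega)\big).
\]
The error is at most $h\int|F'|\le Ch$. Since $\im\zeta,\im\omega\ge1/4$ and $nh=\sqrt n$, the remaining terms have total modulus at most
\[
2h\sum_l\mu_l^2e^{-\mu_l/4}\sum_{m\ge1}e^{-m\sqrt n}\le Ce^{-\sqrt n}.
\]
The whole sum is holomorphic in $(\zeta,\bar\omega)$. By Cauchy's estimates, $\varrho=|G|^2$ therefore satisfies
\begin{equation}\label{rho}
\Big\|y^2\varrho\circ a_z-\frac1{4(\im\zeta)^2}\Big\|_{C^4(D)}\le Cn^{-1/2},
\end{equation}
uniformly in $z$. In particular $y|G|\le C$, and Lemma \ref{dbar}(i) bounds $\|\psi^0\|_{1,1}$.

By \eqref{iso}, the vector $\overline{\psi^0}$ is Hermitian orthogonal to $\psi^0$ and $\psi^0_z$. Hence
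\[
|\psi^0|^2=2\varrho,\qquad|\Theta^0|^2=4\varrho^2,\qquad
|\Omega^0|^2=8\varrho\,|G'\wedge G|^2=8\varrho\,(\varrho\varrho_{z\bz}-|\varrho_z|^2).
\]
For $\varrho=1/(4y^2)$ the right sides equal $1/(2y^2)$, $1/(4y^4)$ and $1/(16y^8)$. The lemma follows from \eqref{rho}.
\end{proof}

\section{The Curvature Equation}\label{s3}

We first show that $\Omega$ depends smoothly on the solution in a norm as strong as that of $\psi$. Derivatives of maps between Banach spaces are taken over $\R$.

\begin{lemma}\label{gain}
Let $s\mapsto\psi_s$ be a $C^2$ map from an open subset of a Banach space into $X^1_1$. Assume that each $\psi_s$ solves \eqref{vek} for some continuous $q$. Then $y^4|\Theta|^2$ and $y^8|\Omega|^2$ are $C^2$ functions of $s$ with values in $X^1_0$. Their derivatives of order at most two are bounded in terms of the corresponding bounds for $\psi_s$ alone.
\end{lemma}

\begin{proof}
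The map $\psi\mapsto\Theta$ is a bounded quadratic map from $X^1_1$ to $X^1_2$. The map
\[
\psi\mapsto\big(\psi_z\wedge\psi\wedge\bar\psi,\ \psi_z\wedge\psi\wedge\overline{\psi_z}\big)
\]
is a bounded cubic map from $X^1_1$ to $X^0_4\times X^0_5$. By Lemma \ref{omega}, its values at $\psi_s$ lie in the closed subspace of pairs $(u,u_\bz)$. So do their derivatives in $s$. By Lemma \ref{dbar}(i), this subspace is isomorphic to $X^1_4$, with absolute constants. Thus $s\mapsto\Omega$ is $C^2$ into $X^1_4$, with the stated bounds. The claim follows from the product estimates.
\end{proof}

\begin{lemma}\label{even}
There are absolute constants $c_0>0$ and $n_0$ such that, for $n\ge n_0$ and $\|q\|_{0,1}<c_0$, the equation
\begin{equation}\label{int}
\psi=\psi^0-T(q\bar\psi)
\end{equation}
has a unique solution $\psi(q)\in X^1_1$. It solves \eqref{vek} and depends smoothly on $q$. The map $L(q)=\LL[\psi(q)]$ is well defined and $C^2$ with values in $X^1_0$, and
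\begin{gather}
\|\psi(q)-\psi^0\|_{1,1}\le C\|q\|_{0,1},\label{e1}\\
\|DL(q)\|\le C\|q\|_{0,1},\qquad\|L(q)\|_{1,0}\le C\big(n^{-1/2}+\|q\|_{0,1}^2\big).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{dbar}(ii), the real linear operator $\psi\mapsto T(q\bar\psi)$ on $X^1_1$ has norm at most $C\|q\|_{0,1}$. For small $c_0$ the Neumann series gives $\psi(q)$ and \eqref{e1}. It also bounds the derivatives of $q\mapsto\psi(q)$ of order at most two by $C$. Applying $\bar\partial$ to \eqref{int} gives \eqref{vek}.

By Lemmas \ref{base} and \ref{gain}, the functions $4y^4|\Theta|^2$ and $16y^8|\Omega|^2$ are within $C(n^{-1/2}+c_0)$ of $1$ in the algebra $X^1_0$. For large $n_0$ and small $c_0$ we may thus expand
\[
L(q)=\log(16y^8|\Omega|^2)-2\log(4y^4|\Theta|^2)
\]
by the logarithmic series. It follows that $L$ is $C^2$, with $\|D^2L\|\le C$ and $\|L(0)\|_{1,0}\le Cn^{-1/2}$.

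We claim that $L$ is even. The operator $T$ is complex linear, and $J$ commutes with $T$ and with conjugation. By \eqref{iso}, both $i\psi(q)$ and $J\psi(-q)$ therefore solve
\[
\chi=i\psi^0+T(q\bar\chi).
\]
This equation has only one solution, so $i\psi(q)=J\psi(-q)$. Neither $|\Theta|$ nor $|\Omega|$ changes when $\psi$ is multiplied by $i$ or by $J$. Hence $L(q)=L(-q)$ and $DL(0)=0$. Now \eqref{e2} follows from the bound on $D^2L$.
\end{proof}

From now on $\eta>0$ is a small parameter, and
\[
n=\lceil\eta^{-4}\rceil,\qquad\text{so that}\quad n^{-1/2}\le\eta^2 .
\]
``Small'' means smaller than an absolute constant. We seek a surface of curvature $-e^{2\ell}$, for a given real function $\ell$. In view of \eqref{curv} we write $p=\ell+r$ and solve
\begin{equation}\label{fix}
r=-\tfrac12L(\ell_z+r_z).
\end{equation}

\begin{proposition}\label{presc}
Let $\eta$ be small, and let $\ell$ be a real function with $\|\ell_z\|_{0,1}\le\eta$. Then \eqref{fix} has a unique real solution with $\|r\|_{1,0}\le\eta$. The map $\psi^\ell=\psi(\ell_z+r_z)$ solves \eqref{vek} with
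\begin{equation}\label{p}
q=p_z,\qquad p=\ell-\tfrac12\LL[\psi],
\end{equation}
and, for an absolute constant $C_1$, it satisfies
\begin{equation}\label{close}
\|\psi-\psi^0\|_{1,1}+\|\LL[\psi]\|_{1,0}<C_1\eta .
\end{equation}
If $\ell_j$ satisfy the same hypothesis and $(\ell_j)_z\to\ell_z$ locally uniformly, then $\psi^{\ell_j}\to\psi^\ell$ in $C^1_{\rm loc}$.
\end{proposition}

\begin{proof}
If $\|r\|_{1,0}\le\eta$, then $\|\ell_z+r_z\|_{0,1}\le C\eta$. By \eqref{e2}, the right side of \eqref{fix} has norm at most $C\eta^2$, and its derivative in $r$ has norm at most $C\eta$. For small $\eta$ it is a contraction of the ball. This gives $r$, and \eqref{p} and \eqref{close} follow from \eqref{fix} and \eqref{e1}.

Let $r_j$ and $\psi_j$ correspond to $\ell_j$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a pair $(r_*,\psi_*)$ with $\|r_*\|_{1,0}\le\eta$ and $\psi_*\in X^1_1$. Dominated convergence in \eqref{int} shows that $\psi_*=\psi(\ell_z+(r_*)_z)$. The identity $r_j=-\frac12\LL[\psi_j]$ involves only first derivatives, so it passes to the limit. By uniqueness, $r_*=r$ and $\psi_*=\psi^\ell$.
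\end{proof}

\section{The Metric and the Regularity of Solutions}\label{s4}

In this section $\eta$ is small, $\ell\in C^{1,1/2}_{\rm loc}$ is real, and $\psi:\Hh\to\C^N$, with $N\ge2n$, is any solution of \eqref{vek} and \eqref{p} that satisfies \eqref{close}. If $N>2n$, we extend $\psi^0$ by zero components. Let $f$ be the saddle immersion given by Lemma \ref{geom}.

\begin{lemma}\label{met}
We have $K_f=-e^{2\ell}$, $|H|\le C\eta e^\ell$, and
\begin{equation}\label{gf}
g_f=e^{2v-2\ell}\,y^{-2}|dz+\nu\,d\bar z|^2,\qquad\sup|v|+\|\nu\|_{1,0}\le C\eta,
\end{equation}
where
\begin{equation}\label{nu}
\nu=\nu[\psi]=\frac{\bar b}{1+\sqrt{1-|b|^2}},\qquad b=\frac{\psi\cdot\psi}{|\psi|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The curvature is given by \eqref{curv} and \eqref{p}. By \eqref{iso}, \eqref{close} and Lemma \ref{base},
\[
\big\|2y^2|\psi|^2-1\big\|_{1,0}+\|b\|_{1,0}+\|p-\ell\|_{1,0}\le C\eta .
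\]
Since $2\bar\nu/(1+|\nu|^2)=b$, formula \eqref{metric} gives \eqref{gf}.

At a given point, choose a $g_f$-orthonormal basis that is orthogonal for $|dz|^2$. In this basis \eqref{trace} becomes $\II_{11}+s\II_{22}=0$, with $|s-1|\le C\eta$. Thus $e^{2\ell}=s|\II_{22}|^2+|\II_{12}|^2$ and $H=\frac12(1-s)\II_{22}$, which proves the bound on $H$.
\end{proof}

\begin{lemma}\label{reg}
If $\ell\in C^{j,1/2}_{\rm loc}$ with $j\ge2$, then $\psi\in C^{j,1/2}_{\rm loc}$. If $\ell$ is smooth, or real analytic, then so is $f$.
\end{lemma}

\begin{proof}
By Lemmas \ref{dbar} and \ref{omega}, the pair $U=(\psi,\Omega)$ belongs to $C^{1,1/2}_{\rm loc}$. Regard its two components as independent unknowns, and put
\[
R(U)=-\log|\Omega|+2\log|\psi\wedge\bar\psi| .
\]
Then $p=\ell+R(U)$. So $U$ solves the determined nonlinear first order system
\begin{equation}\label{sys}
\psi_\bz+\big(\ell_z+\partial_z[R(U)]\big)\bar\psi=0,\qquad
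\Omega_\bz-\psi_z\wedge\psi\wedge\overline{\psi_z}=0 .
\end{equation}

We check that \eqref{sys} is elliptic at $U$. Let $\xi\ne0$ be a real covector, and put $\zeta=\frac12(\xi_1-i\xi_2)$ and $\omega=\zeta/\bar\zeta$. Let $(A,B)$ be in the kernel of the principal symbol of the linearization, and let $\tau=dR(A,B)\in\R$. Then
\[
\bar\zeta A+\zeta\tau\bar\psi=0,\qquad
\bar\zeta B=\zeta A\wedge\psi\wedge\overline{\psi_z}+\bar\zeta\,\psi_z\wedge\psi\wedge\bar A .
\]
The first equation gives $A=-\omega\tau\bar\psi$. So $\bar A$ is a multiple of $\psi$, and the second equation gives $B=-\omega^2\tau\bar\Omega$. The variation $A\wedge\bar\psi+\psi\wedge\bar A$ of $\psi\wedge\bar\psi$ vanishes. Therefore
\[
\tau=-\frac{\re(B\cdot\bar\Omega)}{|\Omega|^2}=\tau\,\frac{\re(\omega^2\,\bar\Omega\cdot\bar\Omega)}{|\Omega|^2}.
\]
By \eqref{close} we have $y^4|\Omega-\Omega^0|\le C\eta$. With \eqref{iso} and Lemma \ref{base}, this gives $|\Omega\cdot\Omega|\le C\eta|\Omega|^2<|\Omega|^2$. Hence $\tau=0$ and $(A,B)=0$.

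Difference quotients and the Schauder estimates for elliptic systems now give $U\in C^{j,1/2}_{\rm loc}$. If $\ell$ is analytic, then \eqref{sys} is an analytic elliptic system, and its smooth solutions are analytic; see \cite[Chapter 6]{Mo} for both facts. Finally, $f_z=e^{-\ell-R(U)}\psi$.
\end{proof}

\section{The Coordinate Transformation}\label{s5}

We first choose conformal coordinates on the surface in Theorem \ref{thm2}.

\begin{lemma}\label{unif}
Let $(\M,g)$ satisfy the hypotheses of Theorem \ref{thm2} with $\eps\le1/2$. Then $\hat g=k^2g$ is complete and has bounded curvature. Moreover, $\M$ can be identified conformally with $\Hh$, and then
\[
\tfrac12g_0\le\hat g\le2g_0,\qquad\|(\log k)_z\|_{0,1}\le C\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{slow}, $k^{-1}$ grows at most linearly with the distance in $g$. So $\hat g$ is complete. Its curvature is $-1-k^{-2}\Delta_g\log k$, which lies in $[-1-\eps,-1+\eps]$. The uniformization theorem and the Ahlfors--Yau Schwarz lemma \cite{Ya2} show that $\M$ is conformally $\Hh$, with $(1+\eps)^{-1}g_0\le\hat g\le(1-\eps)^{-1}g_0$.

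In terms of $\hat g$, condition \eqref{slow} says that the gradient and the Laplacian of $\log k$ are bounded by $\eps$. Hence $(\log k)\circ a_z$ has Euclidean gradient and Laplacian at most $C\eps$ on $D'$. The interior $W^{2,4}$ estimate and Sobolev's embedding give the last bound.
\end{proof}

Let
\[
\mathcal B=\{\nu:\Hh\to\C\ :\ \|\nu\|_{1,0}\le1/2\}.
\]
This set is convex, and it is compact for locally uniform convergence. For $\nu\in\mathcal B$ let $\Phi^\nu:\Hh\to\Hh$ be the quasiconformal homeomorphism that satisfies $\Phi_\bz=\nu\Phi_z$ and fixes $0,1,\infty$.

We use three standard facts; see \cite{AIM}. The map $\Phi^\nu$ depends continuously on $\nu\in\mathcal B$ for locally uniform convergence. A quasiconformal homeomorphism whose coefficient is in $C^{j,1/2}_{\rm loc}$ is a $C^{j+1,1/2}_{\rm loc}$ diffeomorphism, with interior Schauder estimates. The $3$-quasiconformal homeomorphisms of $\Hh$ that fix $i$ form a compact family.

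\begin{lemma}\label{qc}
For $\nu\in\mathcal B$, the map $\Phi=\Phi^\nu$ satisfies $C^{-1}g_0\le\Phi^*g_0\le Cg_0$. For every real function $\ell$,
\[
\|(\ell\circ\Phi)_z\|_{0,1}\le C\|\ell_z\|_{0,1}.
\]
Moreover, $\nu\mapsto\Phi^\nu$ is continuous from $\mathcal B$ to $C^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Consider the maps $\Psi=a_{\Phi(z)}^{-1}\circ\Phi\circ a_z$, for $z\in\Hh$ and $\nu\in\mathcal B$. They are $3$-quasiconformal, they fix $i$, and their coefficients $\nu\circ a_z$ belong to $\mathcal B$. So they map $D'$ into a fixed compact subset of $\Hh$, and they are bounded in $C^{2,1/2}(D)$.

Every sequence of such maps has a subsequence converging in $C^2(D)$ to a quasiconformal homeomorphism with coefficient in $\mathcal B$. The limit is a diffeomorphism. Hence the Jacobians at $i$ have a uniform positive lower bound. This proves the first assertion.

The second assertion follows from $\ell\circ\Phi\circ a_z=(\ell\circ a_{\Phi(z)})\circ\Psi$ and the chain rule. The third follows from locally uniform continuity and the $C^{2,1/2}$ bound.
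\end{proof}

\section{The Proofs of the Main Theorems}\label{s6}

Given $\delta>0$, fix $\eta$ so small that the results of Sections \ref{s3} and \ref{s4} apply and that Lemma \ref{met} gives $|H|\le\delta e^\ell$ and $\|\nu\|_{1,0}\le1/2$. This also fixes $n$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $N=2n$, and identify $\M$ with $\Hh$ by Lemma \ref{unif}.

\smallskip
{\it Step 1. We match the conformal structures.} For $\nu\in\mathcal B$ put $\ell^\nu=(\log k)\circ\Phi^\nu$. By Lemmas \ref{unif} and \ref{qc}, $\|(\ell^\nu)_z\|_{0,1}\le C\eps$. Choose $\eps\le1/2$ with $C\eps\le\eta$. Then Proposition \ref{presc} and \eqref{nu} define a map
\[
\mathcal B\to\mathcal B,\qquad\nu\mapsto\nu\big[\psi^{\ell^\nu}\big].
\]
It is continuous by the last assertions of Proposition \ref{presc} and Lemma \ref{qc}. The Schauder--Tychonoff theorem gives a fixed point $\nu$. Let $\Phi$, $\ell$, $\psi$ and $f$ be the associated maps.

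\smallskip
{\it Step 2. The fixed point is smooth.} Suppose that $\nu\in C^{j,1/2}_{\rm loc}$, which holds for $j=1$. Then $\Phi$ and $\ell$ belong to $C^{j+1,1/2}_{\rm loc}$. By Lemma \ref{reg} so does $\psi$, and by \eqref{nu} so does $\nu$. Hence $\Phi$ and $f$ are smooth.

\smallskip
{\it Step 3. We match the metrics.} Let $F=f\circ\Phi^{-1}:\M\to\R^N$. This is a smooth saddle immersion. By Lemma \ref{met} it has curvature $-k^2$ and satisfies $|H|\le\delta k$.

Both $g_f$ and $\Phi^*g$ are multiples of $|dz+\nu\,d\bar z|^2$. So the metric induced by $F$ is $e^{2u}g$ for a smooth function $u$. By \eqref{gf} and Lemmas \ref{unif} and \ref{qc}, both $k^2e^{2u}g$ and $k^2g$ are uniformly comparable to $g_0$. Thus $u$ is bounded.

Since $g$ and $e^{2u}g$ have the same curvature $-k^2$, we have $\Delta_gu=k^2(e^{2u}-1)$, that is,
\[
\Delta_{\hat g}u=e^{2u}-1 .
\]
The metric $\hat g$ is complete with bounded curvature. By the Omori--Yau maximum principle \cite{Ya1}, there is a sequence of points along which $u\to\sup u$ and $\limsup\Delta_{\hat g}u\le0$. Hence $\sup u\le0$. In the same way $\inf u\ge0$. Thus $u=0$, and $F$ is isometric.
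\end{proof}

For injectivity we use the following theorem of Alessandrini and Nesi \cite{AN}. Let $w$ be a measurable function on the unit disc $\mathbb D$, bounded between two positive constants. Let $u\in W^{1,2}(\mathbb D;\R^2)\cap C(\overline{\mathbb D};\R^2)$ solve $\dv(w\nabla u)=0$, with $u$ equal to the identity on $\partial\mathbb D$. Then $u$ is a homeomorphism of $\mathbb D$ onto itself.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $N=2n+2$ and $\ell=0$. Let $r_0$ be the solution of \eqref{fix}.

\smallskip
{\it Step 1. We construct two additional coordinates.} Let $c(z)=(z-i)/(z+i)$. We use $c$ to transfer the spaces $W^{1,2}_0(\mathbb D)$ and $W^{-1,2}(\mathbb D)$ to $\Hh$. Put
\[
Y=\{v\in W^{1,2}_0:v_z\in X^1_1\},\qquad Z=W^{-1,2}\cap X^0_2,
\]
with the sum norms. For real $r\in X^1_0$, the operator $v\mapsto\dv(e^{2r}\nabla v)$ is bounded from $Y$ to $Z$ and depends smoothly on $r$.

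This operator is an isomorphism. Indeed, the Lax--Milgram theorem solves the equation in $W^{1,2}_0$. The Dirichlet integral is conformally invariant, so it bounds $\nabla(v\circ a_z)$ in $L^2(D')$ uniformly in $z$. The interior Schauder estimate then gives $v_z\in X^1_1$.

Regard $c$ as a map into $\R^2$. It has finite Dirichlet integral and $c_z\in X^1_1$, so both components of $\dv(e^{2r}\nabla c)$ lie in $Z$. Consequently there is a unique solution $u(r)\in c+Y^2$ of $\dv(e^{2r}\nabla u)=0$, and $r\mapsto u(r)_z$ is smooth from $X^1_0$ to $X^1_1$.

On $\mathbb D$, the map $u(r)\circ c^{-1}$ solves a uniformly elliptic equation of the same form, with the identity as boundary value. It is continuous up to the boundary by the De Giorgi--Nash theory \cite[Chapter 8]{GT}. By the theorem quoted above, $u(r):\Hh\to\mathbb D$ is a homeomorphism.

\smallskip
{\it Step 2. We restore the curvature.} For $(t,r)$ near $(0,r_0)$ in $\R\times X^1_0$ define
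\[
\psi_{t,r}=\big(\psi(r_z),\ t\,e^ru(r)_z\big):\Hh\to\C^{2n+2}.
\]
This depends smoothly on $(t,r)$ in $X^1_1$. By Lemmas \ref{geom} and \ref{even}, it solves \eqref{vek} with $q=r_z$. By Lemma \ref{gain},
\[
\mathcal F(t,r)=r+\tfrac12\LL[\psi_{t,r}]
\]
is a $C^2$ map into $X^1_0$ near $(0,r_0)$.

We have $\mathcal F(0,r)=r+\frac12L(r_z)$. So $\mathcal F(0,r_0)=0$, and by \eqref{e2} the derivative $D_r\mathcal F(0,r_0)$ is within $C\eta<1$ of the identity. The implicit function theorem gives solutions $r_t\to r_0$ of $\mathcal F(t,r_t)=0$ for small $t$. Fix a small $t>0$. Then $\psi=\psi_{t,r_t}$ satisfies \eqref{vek} and \eqref{p} with $\ell=0$, and by continuity it satisfies \eqref{close}.

\smallskip
{\it Step 3. Conclusion.} By Lemmas \ref{geom}, \ref{met} and \ref{reg}, the associated map $f:\Hh\to\R^{2n+2}$ is a real analytic saddle immersion with $K_f=-1$ and $|H|\le\delta$. By \eqref{gf}, $g_f$ is uniformly comparable to $g_0$, and hence complete. So $(\Hh,g_f)$ is analytically isometric to the hyperbolic plane.

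Up to a translation, the last two coordinates of $f$ are $t\,u(r_t)$, and they map $\Hh$ homeomorphically onto a disc. Therefore $f$ is a homeomorphism onto its image, and thus an embedding.
\end{proof}

\end{document}
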